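\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof.}\enspace}{\hfill$\square$\par\medbreak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{On problems in the calculus of variations\\ in domains elongated in arbitrarily many directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We study minimizers of convex integral functionals on cylinders that become unbounded in $r$ directions. Le Dret and Mokrane proved their convergence to minimizers of the cross-section problem for $r$ small enough. For scalar problems, we remove all restrictions on $r$, under weaker hypotheses, and we find the optimal rate of convergence in $L^p$. For the $p$-Laplacian with $p>2$, the optimal rate in $W^{1,p}$ is $\ell^{-2/(p-2)}$ for every $r$, where $\ell$ is the size of the cylinder. For vector-valued problems, an example shows that a restriction on $r$ is necessary.
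\end{abstract}

\section{Introduction}

This article is concerned with the variational form of the ``$\ell\to+\infty$'' problem of Chipot and Rougirel \cite{CR}. The books \cite{C1,C2} give a general account of the subject.

The model case is as follows. Let $\Omega_\ell=\ell\omega'\times\omega''$, where $\omega'\subset\R^r$ and $\omega''\subset\R^{n-r}$ are bounded and open, and write $x=(x',x'')$. Given a function $f$ of $x''$ alone, we solve
$$\begin{cases}
-\dv(|\nabla u_\ell|^{p-2}\nabla u_\ell)=f&\text{in }\Omega_\ell,\\
u_\ell=0&\text{on }\partial\Omega_\ell.
\end{cases}$$
We ask whether, and how fast, $u_\ell$ approaches on a fixed set $\Omega_{\ell_0}$ the solution $u_\infty$ of the same problem in $\omega''$. For $p=2$, the convergence is exponential \cite{CY}. For $p>2$, Chipot and Xie \cite{CX} proved convergence for all $r$ by means of the equation. See \cite{BR} for recent nonlocal analogues.

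More generally, $u_\ell$ minimizes $\int_{\Omega_\ell}[F(\nabla v)-fv]\,dx$, where $F$ is convex with $p$-growth and need not be differentiable. The limit density is then $F''(\xi'')=F(0,\xi'')$. Chipot, Mojsic and Roy \cite{CMR} treated uniformly convex $F$ for $r=1$, with a partial result for $r>1$, see also \cite{C3}. The work closest to ours is that of Le Dret and Mokrane \cite{LM}. They assume that $G(\xi)=F(\xi)-F''(\xi'')$ is comparable to $|\xi'|^p+k|\xi''|^{p-k}|\xi'|^k$ for some $0\le k<p$. For $k=0$ and $r<p$, they show without any strict convexity that the limit points of $u_\ell$ solve the cross-section problem. For $k>0$, $F''$ uniformly convex and $r<kp/(p-k)$, they obtain
\begin{equation}\label{LMrate}
\|u_\ell-u_\infty\|_{W^{1,p}(\Omega_{\ell_0})}\le C\ell^{\frac rp-\frac k{p-k}}.
\end{equation}
They reach arbitrary $r$ only when $k=0$ and $F''$ is uniformly convex.

Our main result is that all these convergence statements hold for every $r$. In fact, each of the following two conditions is sufficient by itself. The first is that the limit problem has a unique solution, with no hypothesis on $G$. The second is that $G$ has the above form with $k\ne1$, with no strict convexity or uniqueness.

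We then turn to rates. In the setting of \eqref{LMrate}, but for any $r$, we show that the error in $L^p$ is $O(\ell^{-k/(p-k)})$, uniformly in $|x'|<\ell/2$, and that this exponent is optimal for all admissible $p$, $k$, $r$ and $n$. In $W^{1,p}$, we obtain \eqref{LMrate} with $\min(r,k)$ in place of $r$. We do not know the best $W^{1,p}$ exponent for general nonsmooth $F$. For the $p$-Laplacian with $p>2$, we prove that the best rate is $\ell^{-2/(p-2)}$. In particular, the convergence is not exponential in general.

The principal tool is the maximum of finitely many horizontal translates of a minimizer. This maximum is a subminimizer, so it satisfies energy estimates that do not depend on the number of translates. With a dense family of translates, estimates in the mean become pointwise in $x'$, which removes the volume factor $\ell^r$. With random translates, we obtain a Liouville theorem when the limit problem has many solutions. The lattice property of subminimizers is classical, one step of the Liouville theorem is De Giorgi's level set argument (see \cite{Giusti}), and test functions built as convex combinations already appear in \cite{CMR,LM}.

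This tool is specific to scalar problems, whereas the proofs in \cite{LM} also apply to vector-valued ones. The last section shows that the difference is unavoidable: for $p=2$, $k=0$ and every $r\ge5$, the vectorial convergence statement is false.

\section{Statement of the problem}

Let $1\le r<n$ and $p>1$. Let $\omega'\subset\R^r$ and $\omega''\subset\R^{n-r}$ be bounded open sets with $0\in\omega'$. No regularity or starshapedness is required. We denote by $B_t$ the open ball of $\R^r$ with center $0$ and radius $t$. After rescaling $\ell$, we may assume that $B_1\subset\omega'\subset B_{R_0}$. We write $\Omega_\ell=\ell\omega'\times\omega''$, $\xi=(\xi',\xi'')$ and $\nabla=(\nabla',\nabla'')$. The norm of $L^p(\omega'')$ is $\|\cdot\|$. Suprema and infima in $x'$ are essential ones, and $\vee$, $\wedge$ stand for maximum and minimum. Positive constants $c$, $C$ never depend on $\ell$.

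Throughout, $f\in L^{p'}(\omega'')$ and $F\colon\R^n\to\R$ is convex, with
\begin{equation}\label{growth}
\lambda|\xi|^p\le F(\xi)\le\Lambda(|\xi|^p+1)
\end{equation}
for some $0<\lambda\le\Lambda$. With $F''$ and $G$ as above, we set
$$J_O(v)=\int_O[F(\nabla v)-fv]\,dx,\qquad J_\infty(v)=\int_{\omega''}[F''(\nabla''v)-fv]\,dx''.$$
We let $u_\ell$ be any minimizer of $J_{\Omega_\ell}$ in $W^{1,p}_0(\Omega_\ell)$. The set $\K$ of minimizers of $J_\infty$ in $W^{1,p}_0(\omega'')$ is nonempty, convex and bounded. If it has only one element, we call this element $u_\infty$.

The following two hypotheses of \cite{LM} are in force only when stated:
\begin{gather}
\lambda(|\xi'|^p+k|\xi''|^{p-k}|\xi'|^k)\le G(\xi)\le\Lambda(|\xi'|^p+k|\xi''|^{p-k}|\xi'|^k),\label{Hk}\\
F''\bigl(\tfrac12(\xi''+\zeta'')\bigr)\le\tfrac12F''(\xi'')+\tfrac12F''(\zeta'')-c|\xi''-\zeta''|^p.\label{UC}
\end{gather}
Here $0\le k<p$. We also fix an exponent $\kappa\in[1,p]$ such that
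\begin{equation}\label{kappa}
|G(\xi)|\le C(1+|\xi|)^{p-\kappa}|\xi'|^\kappa.
\end{equation}
The choice $\kappa=1$ is always possible, by the local Lipschitz estimate for convex functions with $p$-growth. In particular, \eqref{Hk} cannot hold with $0<k<1$. Under \eqref{Hk}, we take $\kappa=p$ if $k=0$ and $\kappa=k$ otherwise. All hypotheses are preserved on replacing $(u,F(\xi),f)$ by $(-u,F(-\xi),-f)$. We refer to this as symmetry.

For $A\subset\R^r$ open, let $V(A)$ be the space of functions $u$ that belong to $W^{1,p}(A_0\times\omega'')$ for all open $A_0\Subset A$ and satisfy $u(x',\cdot)\in W^{1,p}_0(\omega'')$ for a.e.\ $x'$. Those that vanish for $x'$ outside a compact subset of $A$ form a subspace $V_c(A)$ of $W^{1,p}_0(A\times\omega'')$. We say that $u\in V(A)$ is a \emph{local minimizer} over $A$ if
$$\int[F(\nabla u+\nabla\varphi)-F(\nabla u)-f\varphi]\,dx\ge0\quad\text{for all }\varphi\in V_c(A),$$
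and a \emph{subminimizer} if this holds for all such $\varphi\le0$. Both notions are invariant under translation in $x'$. The \emph{excess} of $u\in V(A)$ is
\begin{equation}\label{excess}
\begin{aligned}
e_u(x')&=\int_{\omega''}[F(\nabla u)-fu]\,dx''-\min J_\infty\\
&=\int_{\omega''}G(\nabla u)\,dx''+\bigl[J_\infty(u(x',\cdot))-\min J_\infty\bigr].
\end{aligned}
\end{equation}
The last bracket is nonnegative. Finally, we fix a radial $\eta_1\in C_c^\infty(B_1)$ with $0\le\eta_1\le1$ and $\eta_1=1$ on $B_{1/2}$, and we set $\eta_\tau(x')=\eta_1(x'/\tau)$.

\section{Preliminary estimates}

We will often use the identity
\begin{equation}\label{lattice}
J_O(u\vee z)+J_O(u\wedge z)=J_O(u)+J_O(z),
\end{equation}
and its analogue for $J_\infty$. We start with two known facts, see \cite{CMR} for the first.

\begin{lemma}\label{basic}
{\rm(i)} Let $v\in\K$ and $O=A\times\omega''$ with $A$ bounded and open. Then $J_O(v)\le J_O(v+\varphi)$ for all $\varphi\in W^{1,p}_0(O)$.

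{\rm(ii)} The maximum of two subminimizers over $A$ is a subminimizer over $A$.
\end{lemma}

\begin{proof}
(i) Let $\bar\varphi$ be the mean of $\varphi$ over $A$. The mean of $\nabla'\varphi$ is zero, so Jensen's inequality gives $J_O(v+\varphi)\ge|A|J_\infty(v+\bar\varphi)\ge J_O(v)$.

(ii) Let $z=(u_1\vee u_2)+\varphi$ with $\varphi\in V_c(A)$, $\varphi\le0$. Take $O=A_0\times\omega''$, where $A_0\Subset A$ contains the support of $\varphi$ in $x'$. The function $(z\wedge u_1)-u_1$ is a nonpositive element of $V_c(A_0)$, so $J_O(z\wedge u_1)\ge J_O(u_1)$. By \eqref{lattice}, $J_O(z\vee u_1)\le J_O(z)$. The same argument applied to $z\vee u_1$ and $u_2$ gives $J_O(u_1\vee u_2)\le J_O(z\vee u_1)$.
\end{proof}

\begin{lemma}\label{cutoff}
Let $z\in V(A)$ and $\eta\in C_c^\infty(A)$ with $0\le\eta\le1$. Assume that $u$ is a local minimizer over $A$, or that $u$ is a subminimizer and $z\le u$. Set $\zeta=p(z-u)\nabla'\eta/\eta$ where $\eta>0$, and $\zeta=0$ elsewhere. Then
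\begin{equation}\label{cac1}
\int\eta^p[F(\nabla u)-fu]\,dx\le\int\eta^p[F(\nabla'z+\zeta,\nabla''z)-fz]\,dx.
\end{equation}
In particular, if $z=v\in\K$,
\begin{equation}\label{cac2}
\int\eta^pe_u\,dx'\le\int\eta^pG(\zeta,\nabla''v)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Take $\varphi=\eta^p(z-u)$. Then
$\nabla(u+\varphi)=(1-\eta^p)\nabla u+\eta^p(\nabla'z+\zeta,\nabla''z)$,
and we use the convexity of $F$. All integrals are finite, since $\eta|\zeta|\le p|z-u||\nabla'\eta|$.
\end{proof}

\begin{lemma}\label{barrier}
There exists $b\in L^p(\omega'')$ such that $|u_\ell(x)|\le b(x'')$ a.e., for all $\ell$.
\end{lemma}

\begin{proof}
Let $\tilde J_\infty$ be the functional $J_\infty$ with $f$ replaced by $\tilde f=|f|+1$, and let $b_1$ minimize it. By \eqref{lattice}, $\tilde J_\infty(b_1\wedge0)\le\tilde J_\infty(0)$. Jensen's inequality then gives $\int\tilde f\,(b_1\wedge0)\,dx''\ge0$, so that $b_1\ge0$.

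Consequently $\varphi=(u_\ell-b_1)_+$ belongs to $W^{1,p}_0(\Omega_\ell)$. We compare $u_\ell$ with $u_\ell-\varphi$, and $b_1$ with $b_1+\varphi$ by Lemma \ref{basic}(i) for $\tilde f$. In the sum of the two inequalities the terms containing $F$ cancel, leaving $\int(f-\tilde f)\varphi\,dx\ge0$. Hence $u_\ell\le b_1$. The lower bound follows by symmetry.
\end{proof}

We come to the central estimate. For a function $u$ on $B_t\times\omega''$, we write
$$M_t(x'')=\sup_{x'\in B_t}u(x',x'').$$

\begin{theorem}\label{key}
Let $b\in L^p(\omega'')$, $t>0$, $s\ge t+1$ and $v\in\K$. Let $u$ be a local minimizer over $B_s$ with $|u|\le b$. There exists $\bar v\in W^{1,p}_0(\omega'')$ such that $M_t\vee v\le\bar v\le M_s\vee v$, $\|\nabla''\bar v\|\le C$ and
$$J_\infty(\bar v)-\min J_\infty\le C\Bigl(\frac{\|(M_s-v)_+\|}{s-t}\Bigr)^\kappa,$$
where $C$ is independent of $u$, $v$, $s$ and $t$.
\end{theorem}

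\begin{proof}
Let $\tau=(s-t)/2$ and $\varepsilon=\|(M_s-v)_+\|/\tau$, and note that $\varepsilon\le C$. Choose a dense sequence $(h_i)$ in $B_{t+\tau}$. By Lemma \ref{basic},
$$S_N(x)=v(x'')\vee\max_{i\le N}u(x'+h_i,x'')$$
is a subminimizer over $B_\tau$, and $v\le S_N\le M_s\vee v$.

Let $\mu$ be the probability measure proportional to $\eta_\tau^p\,dx'$. The function $\zeta=p(v-S_N)\nabla'\eta_\tau/\eta_\tau$ has norm at most $C\varepsilon$ in $L^p(\mu\otimes dx'')$. Set $v_N=\int S_N\,d\mu\in W^{1,p}_0(\omega'')$ and $\bar\zeta=\int\zeta\,d\mu$. Then $\|\bar\zeta\|\le C\varepsilon$, and an integration by parts gives $\int\nabla'S_N\,d\mu=\bar\zeta$. By Jensen's inequality, \eqref{cac2}, \eqref{kappa} and H\"older's inequality,
$$\int_{\omega''}[F(\bar\zeta,\nabla''v_N)-fv_N]\,dx''-\min J_\infty\le\int e_{S_N}\,d\mu\le C\varepsilon^\kappa.$$
Coerciveness yields $\|\nabla''v_N\|\le C$. By \eqref{kappa} again, $\int|G(\bar\zeta,\nabla''v_N)|\,dx''\le C\varepsilon^\kappa$. Therefore $J_\infty(v_N)-\min J_\infty\le C\varepsilon^\kappa$, with $C$ independent of $N$. The sequence $v_N$ increases to a function $\bar v$ with $v\le\bar v\le M_s\vee v$, and both estimates pass to $\bar v$ by weak lower semicontinuity.

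It remains to check that $\sup_NS_N\ge M_t$ a.e. Fix $x''$ and $\gamma<M_t(x'')$. The set $E=\{x'\in B_t;\,u(x',x'')>\gamma\}$ has positive measure. Let $Z$ be the set of $x'\in B_\tau$ such that $x'+h_i\notin E$ for all $i$. If $Z$ had positive measure, the difference set $E-Z\subset B_{t+\tau}$ would have interior points by Steinhaus' theorem. It would then contain some $h_i$, which is absurd. Thus $Z$ is negligible.
\end{proof}

The next lemma replaces the weight $|\nabla''u|^{p-k}$ coming from \eqref{Hk} by one that does not depend on $x'$.

\begin{lemma}\label{weight}
Assume \eqref{Hk} with $k\ge1$. For all $u\in V(A)$ and $v\in\K$,
$$\int_{\omega''}|\nabla''v|^{p-k}|\nabla'u|^k\,dx''\le Ce_u\quad\text{a.e. in }A.$$
\end{lemma}

\begin{proof}
Let $w=(u+v)/2$. Since $|\nabla''v|\le|\nabla''u|+2|\nabla''w|$ and $\nabla'u=2\nabla'w$, the integrand is at most $C(G(\nabla u)+G(\nabla w))$. By \eqref{excess}, the integral is at most $C(e_u+e_w)$, and $e_w\le e_u/2$ by convexity.
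\end{proof}

We end this section with a compactness result.

\begin{theorem}\label{compact}
Every sequence $\ell\to+\infty$ has a subsequence along which $u_\ell\rightharpoonup u^*$ in $W^{1,p}(B_t\times\omega'')$ for all $t$. Any such limit $u^*$ is a local minimizer over $\R^r$, $|u^*|\le b$, and
\begin{equation}\label{energy}
\int\eta_\tau^pF(\nabla u_\ell)\,dx\to\int\eta_\tau^pF(\nabla u^*)\,dx\quad\text{for all }\tau>0.
\end{equation}
\end{theorem}

\begin{proof}
Estimate \eqref{cac1} with $z=0$ and Lemma \ref{barrier} bound $u_\ell$ in $W^{1,p}(B_t\times\omega'')$ for $\ell\ge2t$. This gives the subsequence. It converges strongly in $L^p(B_t\times\omega'')$ by Rellich's theorem, after extension by zero in $x''$.

Let $\varphi\in V_c(B_{\tau/2})$. We apply \eqref{cac1} to $u_\ell$, with $z=u^*+\varphi$ and $\eta=\eta_\tau$. Then $\eta_\tau\zeta=p(u^*-u_\ell)\nabla'\eta_\tau\to0$ in $L^p$, so that
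$$\limsup_{\ell\to+\infty}\int\eta_\tau^pF(\nabla u_\ell)\,dx\le\int\eta_\tau^p[F(\nabla u^*+\nabla\varphi)-f\varphi]\,dx.$$
The lower limit is at least $\int\eta_\tau^pF(\nabla u^*)\,dx$. This proves local minimality, and $\varphi=0$ gives \eqref{energy}.
\end{proof}

\section{Identification of the limit}

We now classify the local minimizers in the infinite cylinder that are dominated by a function of $x''$.

\begin{lemma}\label{envelopes}
Let $u$ be a local minimizer over $\R^r$ with $|u|\le b\in L^p(\omega'')$. Then $M=\sup_{x'\in\R^r}u(x',\cdot)$ and $m=\inf_{x'\in\R^r}u(x',\cdot)$ belong to $\K$.
\end{lemma}

\begin{proof}
Let $v\in\K$. We apply Theorem \ref{key} with $s=2t\to+\infty$. The functions $\bar v$ form a minimizing sequence for $J_\infty$ and converge to $M\vee v$, so $M\vee v\in\K$. By symmetry, $m\wedge v\in\K$ for all $v\in\K$. Hence $m=m\wedge(M\vee v)\in\K$, and then $M=M\vee m\in\K$.
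\end{proof}

If $\K$ has one element, this is all we need. Otherwise, we will deduce that $M=m$ from the following lemma, in which $Q={]-}\frac12,\frac12[^r$.

\begin{lemma}\label{measure}
Let $(Y,\nu)$ be a probability space and $\kappa>1$. Let $\theta\colon\R^r\times Y\to[0,1]$ be measurable, with $\theta(\cdot,y)\in W^{1,1}_{\rm loc}(\R^r)$ and $\inf\theta(\cdot,y)=0$ for a.e.\ $y$. Set $\theta_R(x',y)=\theta(Rx',y)$. Assume that
\begin{equation}\label{hyp}
\int_Y\int_Q\Bigl|\nabla'\max_{h\in H}\bigl(\delta-\theta_R(x'+h,y)\bigr)_+\Bigr|^\kappa dx'\,d\nu\le C\delta^\kappa
\end{equation}
for all $R\ge1$, $0<\delta\le1$ and all finite sets $H\subset\R^r$, with a fixed $C$. Then
$$\int_Y\int_Q\bigl|\{\theta_R(\cdot,y)<\tfrac12\}\cap(x'+Q)\bigr|\,dx'\,d\nu\to1\quad\text{as }R\to+\infty.$$
\end{lemma}

\begin{proof}
Let $\mu(x',y,t)$ be the measure of $\{\theta_R(\cdot,y)<t\}\cap(x'+Q)$, and let $P(x',y,t)$ be the relative perimeter of this set in $x'+Q$. By the relative isoperimetric inequality,
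\begin{equation}\label{isop}
P\ge c\min(\mu,1-\mu)^{1-1/r}\quad\text{whenever }0<\mu<1.
\end{equation}
Let $\pi_\delta$ be the probability measure $\frac2\delta\,dx'\,d\nu\,dt$ on $Q\times Y\times{]}\frac\delta2,\delta[$. We show in turn that $\mu$ is rarely zero, rarely small, and rarely of intermediate size.

First, for $x'\in Q$, the cubes $R(x'+Q)$ increase to $\R^r$. Since $\inf\theta(\cdot,y)=0$, dominated convergence gives, for fixed $\delta$,
\begin{equation}\label{step1}
\pi_\delta(\mu=0)\to0\quad\text{as }R\to+\infty.
\end{equation}

Secondly, let $N\ge2$ and $h_1,\dots,h_N\in Q$. Let $g$ be the maximum in \eqref{hyp} for $H=\{h_1,\dots,h_N\}$, and write $\theta^i=\theta_R(x'+h_i,y)$. Almost everywhere,
$$|\nabla'g|\ge\sum_{i=1}^N|\nabla'\theta^i|\,\mathbf 1_{\{\delta/2<\theta^i<\delta\}}\prod_{j\ne i}\mathbf 1_{\{\theta^j>\theta^i\}}.$$
We fix $(x',y)$ and integrate over $(h_1,\dots,h_N)\in Q^N$. The set of $h_j\in Q$ such that $\theta^j>t$ has measure $1-\mu(x',y,t)$ for all but countably many $t$. The coarea formula in the variable $h_i$ therefore gives
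$$\int_{Q^N}|\nabla'g|\,dh\ge N\int_{\delta/2}^\delta P\,(1-\mu)^{N-1}\,dt.$$
Where $\frac1{2N}<\mu\le\frac1N$, we have $NP(1-\mu)^{N-1}\ge cN^{1/r}$ by \eqref{isop}. On the other hand, the integral of the left-hand side over $Q\times Y$ is at most $C\delta$, by \eqref{hyp} and H\"older's inequality. Thus $\pi_\delta(\frac1{2N}<\mu\le\frac1N)\le CN^{-1/r}$. Summing these estimates for $N,2N,4N,\dots$, we get
\begin{equation}\label{step2}
\pi_\delta(0<\mu\le1/N)\le CN^{-1/r}.
\end{equation}

Thirdly, we follow De Giorgi. Let $E_\delta$ be the subset of $2Q\times Y$ where $\delta/2<\theta_R<\delta$, and let $|E_\delta|$ be its product measure. We use \eqref{isop}, the coarea formula, H\"older's inequality, and \eqref{hyp} for $2^r$ singletons $H$, to obtain
$$\int\min(\mu,1-\mu)\,d\pi_\delta\le\frac C\delta\int_{E_\delta}|\nabla'\theta_R|\,dx'\,d\nu\le C|E_\delta|^{1-1/\kappa}.$$
Given an integer $I$, the sets $E_\delta$ with $\delta=2^{-1},\dots,2^{-I}$ are disjoint. One of them thus has measure at most $2^r/I$. We choose this $\delta$, and we observe that for $t\le\frac12$,
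$$1-\mu(x',y,\tfrac12)\le1-\mu\le\mathbf 1_{\{\mu\le1/N\}}+N\min(\mu,1-\mu).$$
Integrating against $\pi_\delta$ and using \eqref{step2}, we find
$$\int_Y\int_Q\bigl(1-\mu(x',y,\tfrac12)\bigr)\,dx'\,d\nu\le\max_{1\le i\le I}\pi_{2^{-i}}(\mu=0)+\frac C{N^{1/r}}+\frac{CN}{I^{1-1/\kappa}}.$$
In view of \eqref{step1}, it suffices to let $R$, then $I$, then $N$ tend to infinity.
\end{proof}

\begin{theorem}\label{liouville}
Assume one of the following:
\begin{itemize}
\item[\rm(a)] $J_\infty$ has a unique minimizer;
\item[\rm(b)] hypothesis \eqref{Hk} holds with $k\ne1$.
\end{itemize}
Then every local minimizer $u$ over $\R^r$ with $|u|\le b\in L^p(\omega'')$ is independent of $x'$ and belongs to $\K$.
\end{theorem}

\begin{proof}
By Lemma \ref{envelopes}, we have to show that $w=M-m$ vanishes. This is clear in case (a). In case (b), we have $\kappa>1$. Set $a=1$ if $k=0$, and $a=(|\nabla''M|+|\nabla''m|)^{p-k}$ otherwise. Then $aw^\kappa\in L^1(\omega'')$.

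Assume that $aw^\kappa$ is not a.e.\ zero. Let $\nu$ be the probability measure proportional to $aw^\kappa dx''$ on $Y=\{w>0\}$, and let $\theta=(M-u)/w$. We verify \eqref{hyp}. Since $\K$ is convex, it contains $v=M-\delta w$. Hence
$$S(x)=v(x'')\vee\max_{h\in H}u(x'+Rh,x'')$$
is a subminimizer. Moreover $0\le S-v\le\delta w$, and for $x''\in Y$,
$$S-v=w\max_{h\in H}\bigl(\delta-\theta(x'+Rh,x'')\bigr)_+.$$
We apply \eqref{cac2} to $S$ with $\eta=\eta_{\sqrt rR}$, which equals $1$ on $RQ$. The left-hand side is bounded below by means of \eqref{Hk} if $k=0$, and by means of Lemma \ref{weight} for $M$ and $m$ otherwise. On the right, $G(\zeta,\nabla''v)\le C(a|\zeta|^\kappa+|\zeta|^p)$. As $\delta/R\le1$, we obtain
$$\int_{RQ\times\omega''}a|\nabla'S|^\kappa\,dx\le CR^r\int_{\omega''}\Bigl[a\Bigl(\frac{\delta w}R\Bigr)^\kappa+\Bigl(\frac{\delta w}R\Bigr)^p\Bigr]dx''\le CR^{r-\kappa}\delta^\kappa.$$
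After a change of scale, this is \eqref{hyp}.

By symmetry, Lemma \ref{measure} applies to $1-\theta=(u-m)/w$ as well as to $\theta$. Its two conclusions are incompatible, because the sets $\{\theta_R<\frac12\}$ and $\{1-\theta_R<\frac12\}$ are disjoint.

Therefore $w=0$, and hence $\nabla''w=0$, a.e.\ on $\{a>0\}$. On $\{a=0\}$, we have $\nabla''w=0$ by the definition of $a$. Since $w\in W^{1,p}_0(\omega'')$, it follows that $w=0$.
\end{proof}

We can now state the main result. It contains Theorems 4.1, 4.3 and 4.4 of \cite{LM} without their restrictions on $r$, since the hypotheses made there imply (b) when $k=0$ and (a) when $k>0$.

\begin{theorem}\label{main}
Let $1\le r<n$ be arbitrary and assume {\rm(a)} or {\rm(b)}. Then every limit $u^*$ in Theorem \ref{compact} is independent of $x'$ and minimizes $J_\infty$. Moreover, for all $\ell_0$:
\begin{itemize}
\item[\rm(i)] in case {\rm(a)}, the whole family $u_\ell$ converges weakly to $u_\infty$ in $W^{1,p}(\Omega_{\ell_0})$;
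\item[\rm(ii)] if \eqref{Hk} holds, then $\nabla'u_\ell\to0$ strongly in $L^p(\Omega_{\ell_0})$;
\item[\rm(iii)] if $F$ is strictly convex, or if \eqref{Hk} holds and $F''$ is strictly convex, then $u_\ell\to u_\infty$ strongly in $W^{1,p}(\Omega_{\ell_0})$.
\end{itemize}
\end{theorem}

\begin{proof}
The first assertion and (i) follow from Theorems \ref{compact} and \ref{liouville}. Since $e_{u^*}=0$, \eqref{energy} shows that $\int\eta_\tau^pe_{u_\ell}\,dx'\to0$. Under \eqref{Hk}, it follows from \eqref{excess} that $\int\eta_\tau^pG(\nabla u_\ell)\,dx\to0$. This proves (ii), and also that $\int\eta_\tau^pF''(\nabla''u_\ell)\,dx\to\int\eta_\tau^pF''(\nabla''u^*)\,dx$.

For (iii), we use a classical fact, see \cite{Visintin} or the proof of \cite[Theorem 4.4]{LM}. Let $\Psi$ be strictly convex and satisfy \eqref{growth}, and let $\mu$ be a finite measure. If $w_j\rightharpoonup w$ in $L^p(\mu)$ and $\int\Psi(w_j)\,d\mu\to\int\Psi(w)\,d\mu$, then $w_j\to w$ strongly. We apply this to $\Psi=F$ or $\Psi=F''$, with $d\mu=\eta_\tau^p\,dx$.
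\end{proof}

Conditions (a) and (b) cannot both be dropped. Indeed, if $F(\xi)=\max(1,|\xi|^p)$ and $f=0$, every $1$-Lipschitz function vanishing on $\partial\Omega_\ell$ is a minimizer.

The value $k=1$ is a true exception in Theorem \ref{liouville}. Take $p=n=2$, $\omega''={]-}3,3[$, $f=\mathbf 1_{]-1,1[}$ and $F(\xi)=\Psi(|\xi_1|+|\xi_2|)$, where $\Psi(0)=0$ and $\Psi'(s)=(s\wedge1)\vee\frac s3$. Then \eqref{Hk} holds with $k=1$. For $0\le\chi\in C_c^\infty(]1,3[)$ and small $\varepsilon>0$, let
$$u=\tfrac12(9-x_2^2)+\varepsilon\chi(x_2)\arctan x_1.$$
The field $\sigma=\Psi'(|x_2|)(1,-\operatorname{sign}x_2)$ satisfies $\sigma\in\partial F(\nabla u)$ and $-\dv\sigma=f$. Thus $u$ is a bounded local minimizer, and it depends on $x_1$ if $\chi\ne0$.

\section{Convergence rates}

In this section, $r$ is arbitrary, $\ell_0$ is fixed and $\ell$ is large.

\begin{theorem}\label{rate}
Let $u_\infty\in\K$ and $q\ge\kappa$. Assume that on each bounded subset of $W^{1,p}_0(\omega'')$ there is a constant $C$ such that
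\begin{equation}\label{coerc}
\|v-u_\infty\|^q\le C\bigl(J_\infty(v)-J_\infty(u_\infty)\bigr).
\end{equation}
Then
$$\Bigl\|\sup_{x'\in B_{\ell/2}}|u_\ell(x',\cdot)-u_\infty|\Bigr\|\le
\begin{cases}C\ell^{-\kappa/(q-\kappa)}&\text{if }q>\kappa,\\ Ce^{-c\ell}&\text{if }q=\kappa.\end{cases}$$
\end{theorem}

\begin{proof}
We take $u=u_\ell$ and set $g(t)=\|(M_t-u_\infty)_+\|$. This function is nondecreasing, and Lemma \ref{barrier} bounds it by a constant $A_0>0$ independent of $\ell$. By Theorem \ref{key} and \eqref{coerc},
$$g(t)^q\le C_1\Bigl(\frac{g(s)}{s-t}\Bigr)^\kappa\quad\text{for }1<t+1\le s\le\ell.$$
Let $A_j=2^{-j}A_0$, $s_0=\ell$ and $s_{j+1}=s_j-LA_j^{1-q/\kappa}$, where $L^\kappa\ge2^qC_1$ and $LA_0^{1-q/\kappa}\ge1$. By induction, $g(s_j)\le A_j$ as long as $s_j>0$. Let $j$ be the last index with $s_j\ge\ell/2$. Then
$$g(\ell/2)\le A_j\quad\text{and}\quad\frac\ell2<L\sum_{i=0}^jA_i^{1-q/\kappa}.$$
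The sum is at most $CA_j^{1-q/\kappa}$ if $q>\kappa$, and equals $j+1$ if $q=\kappa$. This gives the required bound for $g(\ell/2)$, and we conclude by symmetry.
\end{proof}

Hypothesis \eqref{UC} implies
\begin{equation}\label{coerc2}
J_\infty(v)-J_\infty(u_\infty)\ge c\|\nabla''(v-u_\infty)\|^p,
\end{equation}
hence \eqref{coerc} with $q=p$. It therefore gives the rate $\ell^{-1/(p-1)}$ with no hypothesis on $G$. Together with \eqref{Hk} for $k=0$, it gives an exponential rate, as was known from \cite{LM}. For the $p$-Laplacian with $1<p<2$, we may take $\kappa=p$ and $q=2$, and the rate is $\ell^{-p/(2-p)}$. In the setting of \eqref{LMrate}, we obtain the following.

\begin{corollary}\label{cor}
Assume \eqref{UC} and \eqref{Hk} with $k>0$. Then
$$\|u_\ell-u_\infty\|_{L^p(\Omega_{\ell_0})}\le C\ell^{-\frac k{p-k}},\qquad
\|u_\ell-u_\infty\|_{W^{1,p}(\Omega_{\ell_0})}\le C\ell^{\frac{\min(r,k)}p-\frac k{p-k}}.$$
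\end{corollary}

\begin{proof}
The first estimate follows from Theorem \ref{rate}. The same theorem, \eqref{cac2} with $\eta=\eta_\tau$, \eqref{kappa} and H\"older's inequality give
\begin{equation}\label{mean}
\int_{B_{\tau/2}}e_{u_\ell}\,dx'\le C\tau^{r-k}\ell^{-k^2/(p-k)}\quad\text{for }1\le\tau\le\ell/2.
\end{equation}
By \eqref{Hk}, \eqref{excess} and \eqref{coerc2}, we have $e_{u_\ell}\ge c\int_{\omega''}|\nabla(u_\ell-u_\infty)|^p\,dx''$. We take $\tau=\ell/2$ if $r\le k$, and $\tau=\max(1,2R_0\ell_0)$ otherwise.
\end{proof}

For the $p$-Laplacian, there is no loss in passing to the gradient. The reason is that the excess is comparable to an almost subharmonic function of $x'$.

\begin{theorem}\label{plap}
Let $F(\xi)=\frac1p|\xi|^p$ with $p>2$. Then
$$\|u_\ell-u_\infty\|_{W^{1,p}(\Omega_{\ell_0})}\le C\ell^{-2/(p-2)}.$$
\end{theorem}

\begin{proof}
Let $L=\ell/4$. By \eqref{mean} with $k=2$ and $\tau=\ell/2$, it suffices to prove that
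\begin{equation}\label{mvi}
\int_{B_{R_0\ell_0}}e_{u_\ell}\,dx'\le CL^{-r}\int_{B_L}e_{u_\ell}\,dx'.
\end{equation}
We do so for the density $\frac1p(\varepsilon+|\xi|^2)^{p/2}$, with $C$ independent of $\varepsilon\in{]}0,1[$. This is enough: as $\varepsilon\to0$ with $\ell$ fixed, the minimizers converge strongly in $W^{1,p}_0(\Omega_\ell)$ by uniform convexity, and the minima of the cross-section problems converge too.

Let $u$ be the regularized minimizer and $e$ its excess for the regularized density. Indices $i,j$ run from $1$ to $r$ and are summed when repeated. We set $u_j=\partial_ju$, $H=(\varepsilon+|\nabla u|^2)^{1/2}$, $\sigma=H^{p-2}\nabla u$, $V_i=H^{(p-2)/2}u_i$, and
$$E=\int_{\omega''}H^{p-2}|\nabla'u|^2\,dx'',\qquad D=\int_{\omega''}H^{p-2}\nabla u_j\cdot\nabla u_j\,dx''.$$
Since $H^p-(H^2-|\nabla'u|^2)^{p/2}\ge H^{p-2}|\nabla'u|^2$, we have $E\le pe$.

We take the difference quotient in $x_j$ of the equation $-\dv\sigma=f$, and test it with the same quotient of $u$ times the square of a cut-off in $x'$. This standard argument shows that $u_j(x',\cdot)\in W^{1,2}_0(\omega'')$ and $D\in L^1_{\rm loc}(B_\ell)$. Consequently $\partial_j\sigma\in L^{p'}$ and $\partial_jV_i\in L^2$, locally in $x'$. Passing to the limit in the tested equation by Fatou's lemma, we get
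\begin{equation}\label{bochner}
D\le\dv X\quad\text{in }\mathcal D'(B_\ell),\qquad X_i=\int_{\omega''}u_j\partial_j\sigma_i\,dx''.
\end{equation}
As $|X|\le C(DE)^{1/2}$, testing \eqref{bochner} with $\eta_{2\rho}^2$ gives
\begin{equation}\label{cac3}
\int_{B_\rho}D\,dx'\le C\rho^{-2}\int_{B_{2\rho}}E\,dx'\quad\text{for }2\rho\le\ell.
\end{equation}

Next, inner variations in $x'$ yield $\partial_je=\partial_i\int_{\omega''}V_iV_j\,dx''$. We take the divergence and use the identity
$$\partial_j(V_j\partial_iV_i-V_i\partial_iV_j)=(\partial_iV_i)^2-\partial_jV_i\,\partial_iV_j,$$
which holds for $W^{1,2}$ fields by density. For some constant $A=A(p,r)>0$, we obtain
\begin{equation}\label{lap}
\Delta e\ge2\dv Y-(2A+2)D,\qquad Y_j=\int_{\omega''}V_i\partial_iV_j\,dx''.
\end{equation}
By the product rule, each of $X_j$, $Y_j$ and $\frac12\partial_jE$ differs from $\int_{\omega''}H^{p-2}u_i\partial_iu_j\,dx''$ by at most $CZ$, where
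$$Z=\int_{\omega''}H^{p-3}|\nabla'u|^2|\nabla'H|\,dx''.$$
Let $P=e+AE$, so that $e\le P\le Ce$. By \eqref{bochner} and \eqref{lap},
\begin{equation}\label{subh}
\Delta P\ge\dv T,\qquad T=2Y-(2A+2)X+A\nabla'E,\qquad|T|\le CZ.
\end{equation}

Let us estimate $Z$. Poincar\'e's inequality for $|u_j|^{p/2}$ gives $\int_{\omega''}|\nabla'u|^p\,dx''\le CD$. Moreover, since $|\nabla'u|\le H$,
$$H^{p-4}|\nabla'u|^4\le\bigl(H^{p-2}|\nabla'u|^2\bigr)^{1-2/p}\bigl(|\nabla'u|^p\bigr)^{2/p}.$$
The Cauchy--Schwarz and H\"older inequalities then give $Z\le CD^{\frac12+\frac1p}E^{\frac12-\frac1p}$. By \eqref{cac3},
\begin{equation}\label{Z}
\int_{B_\rho}Z\,dx'\le C\rho^{-1-2/p}\int_{B_{2\rho}}P\,dx'.
\end{equation}

Finally, set $g(\rho)=\rho^{-r}\int\eta_\rho P\,dx'$. Let $\chi\in C_c^\infty(B_\rho)$ be the nonnegative radial function with $\nabla'\chi=-\eta_\rho x'$. By \eqref{subh} and \eqref{Z},
$$g'(\rho)=\rho^{-r-1}\int P\Delta\chi\,dx'\ge-C\rho^{-1-2/p}g(4\rho)\quad\text{for }\rho\le L/4.$$
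For $L/4\le\rho\le L$, we plainly have $g(\rho)\le CL^{-r}\int_{B_L}P\,dx'$. It follows by integration that
$$\max_{[\rho_0,L]}g\le CL^{-r}\int_{B_L}P\,dx'+C\rho_0^{-2/p}\max_{[\rho_0,L]}g.$$
We fix $\rho_0\ge2R_0\ell_0$ so large that the last term can be absorbed. This proves \eqref{mvi}.
\end{proof}

We now show that the $L^p$ rate of Corollary \ref{cor} and the rate of Theorem \ref{plap} cannot be improved. The next theorem applies to the $p$-Laplacian with $p>2$ and $k=2$. For any $p\ge2$ and $1\le k<p$, it also applies to
$$F(\xi)=\frac1{2p}\Bigl[(|\xi'|^k+|\xi''|^k)^{p/k}+|\xi'|^p+|\xi''|^p\Bigr].$$
These are all the admissible exponents, because \eqref{UC} forces $p\ge2$, see \cite{CMR}.

\begin{theorem}\label{sharp}
Let $p\ge2$. Let $F$ be strictly convex and satisfy \eqref{Hk} with $k\ge1$, and let $F''(\xi'')=\frac1p|\xi''|^p$. Take $\omega''=\{|x''|<4\}$. There exists $f\in C(\overline{\omega''})$ such that
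$$\|u_\ell(x',\cdot)-u_\infty\|\ge c\,\ell^{-k/(p-k)}\quad\text{for a.e. }x'\in\ell\omega'.$$
\end{theorem}

\begin{proof}
Choose a smooth nonzero $\psi\ge0$ with compact support in $\{|x''|<1\}$. Set
$$u_\infty=1+\psi-(|x''|-3)_+^3,\qquad f=-\dv(|\nabla''u_\infty|^{p-2}\nabla''u_\infty).$$
Then $f$ is continuous and $u_\infty$ minimizes $J_\infty$. By concavity, $f\ge0$ for $|x''|>1$. Let $\chi$ be smooth, with $0\le\chi\le1$, equal to $1$ for $|x''|\le1$ and to $0$ for $|x''|\ge2$. For $0<t\le1$, the function $v_t=u_\infty-t\chi$ is nonnegative. At each point, one of $\nabla''\chi$ and $\nabla''u_\infty$ vanishes. Hence $\int f\chi\,dx''=0$ and
\begin{equation}\label{flat}
J_\infty(v_t)-J_\infty(u_\infty)=\frac{t^p}p\|\nabla''\chi\|^p.
\end{equation}

We use the comparison principle, which follows from \eqref{lattice} and strict convexity: if $z_1$ and $z_2$ minimize $J_O$ for their own boundary values and $(z_1-z_2)_+\in W^{1,p}_0(O)$, then $z_1\le z_2$.

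Let $L=2R_0\ell$ and $O=B_L\times\omega''$, and let $z$ minimize $J_O$ in $v_t+W^{1,p}_0(O)$. By comparison and Lemma \ref{basic}(i), $z\ge u_\infty-1$. Thus $z$ can be negative only for $|x''|>3$, where $f\ge0$. It follows that $J_O(z_+)\le J_O(z)$, so $z\ge0$ by uniqueness. A second comparison, this time in $\Omega_\ell$, gives $u_\ell(x)\le z(x'+h,x'')$ for all $h\in B_{L/2}$. Averaging in $h$, we get
\begin{equation}\label{slide}
u_\ell(x)\le v_t(x'')+\varrho(x''),\qquad\varrho=\frac{2^r}{|B_L|}\int_{B_L}|z-v_t|\,dx'.
\end{equation}

Fix a ball $U\subset\{|x''|<1\}$ on which $|\nabla''\psi|\ge c$. Since $J_O(z)\le J_O(v_t)$, Lemma \ref{weight} and \eqref{flat} give $\int_{B_L\times U}|\nabla'z|^k\,dx\le CL^rt^p$. By Poincar\'e's inequality in $B_L$ and H\"older's inequality, $\int_U\varrho\,dx''\le CLt^{p/k}$. Hence, by \eqref{slide},
$$\int_U(u_\infty-u_\ell(x',\cdot))\,dx''\ge t|U|-CLt^{p/k}.$$
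The right-hand side is at least $t|U|/2$ for $t=c\ell^{-k/(p-k)}$ with $c$ small.
\end{proof}

\section{The vectorial case}

For $k=0$ and $r<p$, the convergence theorem of \cite{LM} remains valid when $u_\ell$ takes its values in $\R^N$. We show that some restriction on $r$ is then necessary. The quadratic map $\Phi$ below, and the idea of extending a convex function from the set of values of a gradient, come from the singular minimizers of \v Sver\'ak and Yan \cite{SY}. We add a scalar component, whose boundary layer produces the singular map from zero boundary values.

\begin{theorem}\label{vector}
Let $p=2$, $r\ge5$, $n=r+1$, $\omega'=B_1$, $\omega''={]}0,\pi[$ and $N=1+r^2$. There exist a convex $F\colon\R^{N\times n}\to\R$ satisfying \eqref{growth} and \eqref{Hk} with $k=0$, a smooth $f\colon\omega''\to\R^N$, and minimizers $u_\ell$ that converge in every $L^2(\Omega_{\ell_0})$ to a function which is not independent of $x'$.
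\end{theorem}

\begin{proof}
We write $\R^N=\R\times\R^{r\times r}$, $s=|x'|$ and $\theta=x'/s$. Let $\Phi=\theta\otimes\theta-\frac1rI$, viewed as a $0$-homogeneous function of $x'$. Then $|\Phi|<1$ and $\Delta\Phi=-2r\Phi/s^2$. We denote by $D\Phi$ its gradient at the point $\theta$. For $w=(\alpha,\beta)\in\R^2$, we define two elements of $\R^{N\times r}$ and a quadratic form by
\begin{align*}
\Xi(\theta,w)&=\bigl(\alpha\theta,\ \alpha\,\Phi\otimes\theta+\beta D\Phi\bigr),\\
\Sigma(\theta,w)&=\bigl(A\alpha\theta,\ 2r\beta\,\Phi\otimes\theta+(\alpha+(r-2)\beta)D\Phi\bigr),\\
q(w)&=A\alpha^2+4(r-1)\alpha\beta+2(r-1)(r-2)\beta^2.
\end{align*}
Let $q(w,\tilde w)$ be the associated symmetric bilinear form and $l(w)=\alpha-2\beta$. Since $r\ge5$, we have $2(r-1)(r-2)>16$. We can thus fix $A$ so large that $q-4l^2$ is positive definite.

Let $\tilde\theta$ be another unit vector, with $t=\theta\cdot\tilde\theta$, and let tildes denote values at $\tilde\theta$. Differentiating $\Phi\cdot\tilde\Phi=t^2-\frac1r$, we find
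$$(\Phi\otimes\theta)\cdot D\tilde\Phi=2t(1-t^2),\qquad D\Phi\cdot D\tilde\Phi=2t(r-3+2t^2).$$
These relations give
$$\Sigma(\theta,w)\cdot\Xi(\tilde\theta,\tilde w)=t\bigl[q(w,\tilde w)+2(1-t^2)l(w)l(\tilde w)\bigr].$$
The symmetric form in brackets lies between $0$ and $\frac12(3-t^2)q$, and $|t|(3-t^2)\le2$. Therefore
\begin{equation}\label{young}
\Sigma(\theta,w)\cdot\Xi(\tilde\theta,\tilde w)\le\tfrac12q(w)+\tfrac12q(\tilde w),
\end{equation}
with equality when $(\theta,w)=(\tilde\theta,\tilde w)$. Choose $\lambda_0>0$ such that $\lambda_0|\Xi(\theta,w)|^2\le\frac12q(w)$ for all $(\theta,w)$, and set
$$G(\xi')=\max\Bigl\{\lambda_0|\xi'|^2,\ \sup_{\theta,w}\bigl[\Sigma(\theta,w)\cdot\xi'-\tfrac12q(w)\bigr]\Bigr\}.$$
This function is convex and $\lambda_0|\xi'|^2\le G(\xi')\le C|\xi'|^2$. By \eqref{young}, $G(\Xi(\theta,w))=\frac12q(w)$ and $\Sigma(\theta,w)\in\partial G(\Xi(\theta,w))$. Writing $\xi''=(\xi''_0,\xi''_1)\in\R\times\R^{r\times r}$, we take
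$$F(\xi)=G(\xi')+\tfrac A2|\xi''_0|^2+\max(1,|\xi''_1|^2),\qquad f=(A\sin x_n,0).$$

Let $z(s)=1-K(s)/K(\ell)$, where $K(s)=\int_{S^{r-1}}\cosh(s\theta_1)\,d\theta$. As a function of $x'$, $z$ solves $-\Delta z+z=1$ in $B_\ell$, vanishes on $\partial B_\ell$, and takes its values in $[0,1]$. We claim that
$$u_\ell=z(s)\sin x_n\,(1,\Phi)\in W^{1,2}_0(\Omega_\ell;\R^N)$$
is a minimizer. Indeed, $\nabla'u_\ell=\Xi(\theta,w)$ with $w=(z',z/s)\sin x_n$, and the matrix component of $\partial_nu_\ell$ has norm less than $1$. Hence the field $\sigma$ with horizontal part $\Sigma(\theta,w)$ and vertical part $(Az\cos x_n,0)$ belongs to $\partial F(\nabla u_\ell)$.

The scalar component of $\dv\sigma$ is $A(\Delta z-z)\sin x_n=-A\sin x_n$. The matrix component vanishes, because
$$\dv\Bigl(2r\frac zs\,\Phi\otimes\theta\Bigr)=2r\Bigl(\frac{z'}s+(r-2)\frac z{s^2}\Bigr)\Phi=-\dv\Bigl(\bigl(z'+(r-2)\tfrac zs\bigr)D\Phi\Bigr).$$
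As $|\sigma|\le C(1+1/s)$, the equation $-\dv\sigma=f$ holds weakly across $\{x'=0\}$. The claim follows by convexity. When $\ell\to+\infty$, $z\to1$ locally uniformly, so that $u_\ell\to\sin x_n\,(1,\Phi(x'/|x'|))$.
\end{proof}

We have not determined the largest $r$ for which the vectorial convex statement holds. The nonconvex vectorial problem raised in \cite{LM} also lies outside the scope of these methods. Theorem \ref{vector} shows that, in high dimensions, any general answer to it has to allow for limits that depend on the elongated variables.

\end{document}
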